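\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in, footskip=1cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calL}{\mathcal L}
\newcommand{\calR}{\mathcal R}
\newcommand{\grM}{\mathfrak M}
\renewcommand{\d}{\,{\rm d}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Elementary Moment Estimates for Short $k$-Free Exponential Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Doyle's theorem on the moments of the exponential sum over the $k$-free integers in $(N-K,N]$. The proof applies to shorter intervals than the original: for the $L^1$-mean over squarefree integers, the exponent $0.49685$ is reduced to $3/8$. It also shows that the critical moment $s=1+1/k$ has order $K^{1/k}\log K$, as Keil predicted for $K=N$.
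\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\geq 2$, and put $\mu_k(n)=1$ if $n$ is $k$-free and $\mu_k(n)=0$ otherwise. Writing $e(\alpha)=e^{2\pi i\alpha}$, we consider for $2\leq K\leq N$ the sum
\[S(\alpha)=S_k(\alpha;K)=\sum_{N-K<n\leq N}\mu_k(n)e(n\alpha).\]
Unless the interval is very short, one expects that
\begin{equation}\label{moment-eq}
\int_0^1|S(\alpha)|^s\d\alpha\asymp\begin{cases}
K^{\frac{s}{k+1}} &\text{if } 0<s<1+\frac1k,\\
K^{\frac1k}\log K &\text{if } s=1+\frac1k,\\
K^{s-1} &\text{if } s>1+\frac1k.
\end{cases}
\end{equation}
For $K=N$ the study of these moments began with Br\"udern et al.\ \cite{BGPVW}. Balog and Ruzsa \cite{BR01} settled the case $s=1$, and Keil \cite{Keil} settled every case except $s=1+\frac1k$.

For $s\neq1+\frac1k$, let $\theta_{k,s}$ be the infimum of those $\theta$ for which \eqref{moment-eq} holds whenever $N$ is large and $N^\theta\ll K\leq N$. Sun \cite{Sun} gave bounds for $\theta_{k,1}$, all exceeding $\frac12$. Doyle \cite[Theorem 1.1]{Doyle} recently proved that
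\begin{equation}\label{theta-eq}
\theta_{k,s}\leq\begin{cases}
\frac{k+1}{2}\,\delta_k &\text{if } 0<s<1+\frac1k,\\
\big(\frac12+\frac1{2(s-1)}\big)\delta_k &\text{if } 1+\frac1k<s<2,\\
\delta_k &\text{if } s\geq2,
\end{cases}
\end{equation}
with $\delta_2=\frac{105}{317}$ and
\[\delta_k=\frac1{k+1}\bigg(1-\frac{3k^3-6k^2-k+4}{3k^5+15k^4+33k^3+21k^2+14k+10}\bigg)\qquad(k\geq3).\]
His proof uses Perron's formula, estimates for the zeta function and for Dirichlet polynomials, van der Corput's method in one and two variables, and exponent pairs coming from Vinogradov's mean value theorem. We prove the following without any of these tools.

\begin{theorem}\label{main-thm}
For every $k\geq2$, the bounds \eqref{theta-eq} hold with $\frac1{k+2}$ in place of $\delta_k$.
\end{theorem}

This contains Doyle's theorem, since $\delta_2>\frac14$ and $\delta_k>\frac{1}{k+1}(1-k^{-2})>\frac1{k+2}$ for $k\geq3$.

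The position of the interval affects our argument only through the set
\[\calL=\{\ell\geq1:\ \ell^k\mid n\text{ for some integer }n\in(N-K,N]\},\]
whose size can be bounded by looking at the gaps between its elements.

\begin{lemma}\label{count-lemma}
One has $|\calL|\ll\big(K^{\frac1k}+N^{\frac1{k+2}}\big)(\log N)^2$.
\end{lemma}

Let $\tau$ be the divisor function, and put
\[E=\sum_{\ell\in\calL}\tau(\ell)^2,\qquad
\kappa=\begin{cases}
\frac2{k+1} &\text{if } 0<s\leq1+\frac1k,\\
2-\frac2s &\text{if } 1+\frac1k<s<2,\\
1 &\text{if } s\geq2.
\end{cases}\]

\begin{theorem}\label{E-thm}
Let $s>0$, and let $K$ be sufficiently large in terms of $k$ and $s$. If $E\leq\frac1{20}K^\kappa$, then \eqref{moment-eq} holds.
\end{theorem}

\begin{proof}[Deduction of Theorem \ref{main-thm}]
Let $\theta>\frac1{(k+2)\kappa}$ and $N^\theta\ll K\leq N$. Since $\kappa\geq\frac2{k+1}>\frac1k$, Lemma \ref{count-lemma} and the divisor bound give, for small enough $\epsilon>0$,
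\[E\ll N^\epsilon\big(K^{\frac1k}+N^{\frac1{k+2}}\big)=o(K^\kappa).\]
So Theorem \ref{E-thm} applies for large $N$. In each line of \eqref{theta-eq} the coefficient of $\delta_k$ is $1/\kappa$.
\end{proof}

This deduction is equally valid at the critical exponent.

\begin{corollary}\label{crit-cor}
Let $\epsilon>0$. If $N$ is large and $N^{\frac{k+1}{2(k+2)}+\epsilon}\ll K\leq N$, then
\[\int_0^1|S(\alpha)|^{1+\frac1k}\d\alpha\asymp K^{\frac1k}\log K.\]
\end{corollary}

The upper bound appears to be new even for $K=N$. There Keil \cite{Keil} had the factor $(\log K)^2$ and predicted that $\log K$ is correct. Doyle obtained $(\log K)^{2-1/k}$ in \cite{Doyle}, and the sharp bound over $\mathbb F_q[t]$ (see \cite{DoyleFF}).

An argument of Balog and Ruzsa \cite{BR01} carries the case $k=2$, $s=1$ over to the M\"obius function. The exponent $\frac38$ below replaces $\frac9{17}$ in \cite{Sun} and $0.49685$ in \cite{Doyle}.

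\begin{corollary}
Let $\epsilon>0$ and $G(\alpha)=\sum_{N-K<n\leq N}\mu(n)e(n\alpha)$. If $N$ is large and $N^{\frac38+\epsilon}\ll K\leq N$, then $\int_0^1|G(\alpha)|\d\alpha\gg K^{\frac16}$.
\end{corollary}
\begin{proof}
We have $S_2(\alpha;K)=\int_0^1G(\beta)G(\alpha-\beta)\d\beta$, so $K^{\frac13}\ll\int_0^1|S_2|\leq\big(\int_0^1|G|\big)^2$.
\end{proof}

\begin{remark}
For $s=2$ the problem is to count $k$-free integers in a short interval, and Theorem \ref{main-thm} is weaker than the bound $\theta_{k,2}\leq\frac1{2k+1}$ of Filaseta and Trifonov \cite{FT}.
\end{remark}

Several of our ingredients are old. Lemma \ref{count-lemma} is an instance of the second derivative estimates for integer points near a curve (see Huxley \cite{Huxley} and Branton and Sargos \cite{BS}). We prove it directly, sorting points by their difference vectors in the manner of Jarn\'ik \cite{Jarnik}. The long use of such estimates for $k$-free numbers is surveyed in \cite{FGT}. From Balog and Ruzsa \cite{BR01} we take the division of $S$ into parts small in $L^1$ and in $L^2$, the trapezoidal weights, the fractions $\calR_q$, the count in Lemma \ref{spacing-lemma}, and the small parameter in the lower bound; see also the accounts in \cite{Keil, Sun}. Identity \eqref{identity-eq} is a variant of their idea of testing against sums supported off the squarefree integers \cite{BR99, EJLT}.

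Apart from the use of Lemma \ref{count-lemma}, two things shorten the proof. First, we let the division of $S$ depend on the height of the level set being measured, as in the proof of the Marcinkiewicz interpolation theorem. This gives the upper bounds for all $s<2$ together, with no dyadic decomposition. Second, the lower bounds all come from the exact identity \eqref{identity-eq}, so no asymptotic formula on major arcs is needed.

These tools are set up in \S2. Theorem \ref{E-thm} is proved for $s<1+\frac1k$ in \S3 and for $s\geq1+\frac1k$ in \S4, and Lemma \ref{count-lemma} is proved in \S5. The only arithmetic estimates we assume are $\tau(n)\ll n^\epsilon$ and $\sum_{q\leq x}\mu^2(q)\sim6x/\pi^2$.

Implicit constants may depend on $k$ and $s$, and in this introduction also on $\theta$ and $\epsilon$. We write $\|\alpha\|$ for the distance from $\alpha$ to the nearest integer and $[u,v]$ for the least common multiple of integers $u,v$. We identify $[0,1)$ with $\R/\Z$, and put
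\[I=(N-K,N],\qquad\grM=\Big[-\frac1{3K},\frac1{3K}\Big].\]

\section{Preliminary Lemmata}

One decomposition of $S$ serves for both the upper and the lower bounds.

\begin{lemma}\label{decomp-lemma}
For each $y\geq1$ one can write $S=A+B$, where
\begin{equation}\label{AB-eq}
\int_0^1|A(\alpha)|\d\alpha\ll y\qquad\text{and}\qquad\int_0^1|B(\alpha)|^2\d\alpha\ll Ky^{1-k}+E.
\end{equation}
Moreover, there are non-increasing functions $\phi_d\geq0$ on $[0,\infty)$ with $\sum_{d\leq y}\int_0^\infty\phi_d(t)\d t\ll y$ and
\begin{equation}\label{A-pw-eq}
A(\alpha+\beta)\ll\sum_{d\leq y}\frac1{d^k}\sum_{b=1}^{d^k}\phi_d\Big(\Big\|\alpha-\frac b{d^k}\Big\|\Big)\qquad(\alpha\in\R,\ \beta\in\grM).
\end{equation}
\end{lemma}
\begin{proof}
Let $\rho(x)$ be the distance from $x$ to $\R\setminus I$, and put $M_d=K\min\{1,(d/y)^k\}$. Define $w_d(x)=\min\{1,\rho(x)/M_d\}$ for $d\leq y$, and $w_d=0$ for $d>y$. Since $\mu_k(n)=\sum_{d^k\mid n}\mu(d)$, we have $S=A+B$ with
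\[A(\alpha)=\sum_{n\in I}\sum_{d^k\mid n}\mu(d)w_d(n)e(n\alpha),\qquad
B(\alpha)=\sum_{n\in I}\sum_{d^k\mid n}\mu(d)(1-w_d(n))e(n\alpha).\]

We treat $A$ first. For $d\leq y$ put $W_d(\alpha)=\sum_{n\in\Z}w_d(n)e(n\alpha)$. By orthogonality,
\[A(\alpha)=\sum_{d\leq y}\frac{\mu(d)}{d^k}\sum_{b=1}^{d^k}W_d\Big(\alpha-\frac b{d^k}\Big).\]
The continuous piecewise linear function $w_d$ has total variation at most $2$, and its derivative has total variation $4/M_d$. Summing by parts once and twice, we get $|(1-e(\alpha))W_d(\alpha)|\leq2$ and $|(1-e(\alpha))^2W_d(\alpha)|\leq4/M_d$. With the trivial bound, this gives
\[W_d(\alpha)\ll\phi_d(\|\alpha\|),\qquad\text{where}\quad\phi_d(t)=\min\Big\{K,\frac1t,\frac1{M_dt^2}\Big\}.\]
For $\beta\in\grM$ we have $\phi_d(\|\alpha+\beta\|)\leq4\phi_d(\|\alpha\|)$, because either $\|\alpha\|\leq1/K$ and $\phi_d(\|\alpha\|)=K$, or else $\|\alpha+\beta\|\geq\frac12\|\alpha\|$. This proves \eqref{A-pw-eq}. Also
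\[\sum_{d\leq y}\int_0^\infty\phi_d(t)\d t=\sum_{d\leq y}\Big(2+k\log\frac yd\Big)\leq(k+2)y.\]
Integrating \eqref{A-pw-eq} with $\beta=0$ now gives the first bound in \eqref{AB-eq}.

The $n$th coefficient of $B$ is at most, in absolute value, the number of $d$ with $d^k\mid n$ and $\rho(n)<M_d$. The $n\in I$ with $\rho(n)<M_d$ lie in two intervals of length $M_d$. So Parseval's identity gives
\begin{align*}
\int_0^1|B(\alpha)|^2\d\alpha&\leq2\sum_{d_1\leq d_2}\#\{n\in I:\ [d_1,d_2]^k\mid n,\ \rho(n)<M_{d_1}\}\\
&\leq4\sum_{\substack{d_1\leq d_2\\ [d_1,d_2]\in\calL}}\bigg(\frac{M_{d_1}}{[d_1,d_2]^k}+1\bigg).
\end{align*}
At most $\tau(\ell)^2$ pairs have least common multiple $\ell$, so the last sum has at most $E$ terms. Writing $d_1=hu$ and $d_2=hv$ with $h=\gcd(d_1,d_2)$, we also have
\[\sum_{d_1\leq d_2}\frac{M_{d_1}}{[d_1,d_2]^k}\leq K\sum_{u\leq v}\frac1{v^k}\sum_{h\geq1}\frac1{\max\{hu,y\}^k}\leq K\sum_{u\leq v}\frac1{uv^k}\int_0^\infty\frac{\d x}{\max\{x,y\}^k}\ll Ky^{1-k}.\qedhere\]
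\end{proof}

\begin{corollary}\label{upper-cor}
If $0<s<2$ and $E^{\frac12}\leq\Lambda\leq K$, then
\[\int_0^1|S(\alpha)|^s\d\alpha\ll\Lambda^s+K^{\frac1k}\int_\Lambda^{2K}\lambda^{s-2-\frac1k}\d\lambda.\]
\end{corollary}
\begin{proof}
Let $V(\lambda)$ be the measure of $\{\alpha\in[0,1):|S(\alpha)|>\lambda\}$, which vanishes for $\lambda\geq2K$. For $0<\lambda\leq2K$, apply Lemma \ref{decomp-lemma} with $y=(2K/\lambda)^{1/k}$. If $|S|>\lambda$, then $|A|>\lambda/2$ or $|B|>\lambda/2$. Chebyshev's inequality therefore gives
\[V(\lambda)\ll\frac y\lambda+\frac{Ky^{1-k}+E}{\lambda^2}\ll K^{\frac1k}\lambda^{-1-\frac1k}+\Lambda^2\lambda^{-2}.\]
Now insert this into the inequality $\int_0^1|S|^s\leq\Lambda^s+s\int_\Lambda^{2K}\lambda^{s-1}V(\lambda)\d\lambda$.
\end{proof}

We turn to the tools for the lower bounds. For squarefree $q$, define
\[\calR_q=\bigg\{\sum_{p\mid q}\frac{a_p}{p^k}:\ 1\leq a_p<p^k\bigg\}\subset\R/\Z,\]
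where $p$ runs over primes and the $a_p$ are integers. In particular $\calR_1=\{0\}$. By the Chinese remainder theorem, different choices of the $a_p$ give different elements. Each element has the form $a/q^k$, and the primes dividing its reduced denominator are exactly those dividing $q$. Hence the sets $\calR_q$ are pairwise disjoint, and $b/d^k$ can lie in $\calR_q$ only if $q\mid d$.

\begin{lemma}\label{mass-lemma}
If $K$ is large and $E\leq K/20$, then for every squarefree $q$ one has
\[\sum_{r\in\calR_q}\int_\grM|S(r+\beta)|\d\beta\geq\frac1{12}.\]
\end{lemma}
\begin{proof}
If $n$ is $k$-free, then $\sum_{1\leq a<p^k}e(an/p^k)=-1$ for every prime $p$. Multiplying over $p\mid q$ gives $\sum_{r\in\calR_q}e(nr)=\mu(q)$, and therefore
\begin{equation}\label{identity-eq}
\sum_{r\in\calR_q}S(r+\beta)=\mu(q)S(\beta).
\end{equation}
It thus suffices to show that $|S(\beta)|\geq K/8$ on $\grM$. Removing from $I$ the multiples of $p^k$ for each prime $p\in\calL$, we find that
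\[S(0)\geq K-1-\sum_{p\in\calL}\Big(\frac K{p^k}+1\Big)\geq(2-\zeta(2))K-1-E\geq\frac K4.\]
Let $c$ be the midpoint of $I$. For $n\in I$ and $\beta\in\grM$ we have $|2\pi(n-c)\beta|\leq\pi/3$, and so $|S(\beta)|\geq\operatorname{Re}\big(e(-c\beta)S(\beta)\big)\geq\frac12S(0)$.
\end{proof}

\begin{lemma}\label{spacing-lemma}
Let $u,v$ be positive integers, and let $\phi\geq0$ be non-increasing on $[0,\infty)$. Then
\[\sum_{\substack{1\leq a\leq u,\ 1\leq b\leq v\\ a/u\neq b/v}}\phi\Big(\Big\|\frac au-\frac bv\Big\|\Big)\leq2uv\int_0^\infty\phi(t)\d t.\]
\end{lemma}
\begin{proof}
Put $L=[u,v]$. The map $(a,b)\mapsto a/u-b/v$ is a homomorphism from $\Z/u\Z\times\Z/v\Z$ onto $L^{-1}\Z/\Z$, so it takes each value $uv/L$ times. The sum is therefore at most $2uvL^{-1}\sum_{j\geq1}\phi(j/L)$, and the result follows by monotonicity.
\end{proof}

\section{The Subcritical Moments}

\begin{proof}[Proof of Theorem \ref{E-thm} for $s<1+\frac1k$]
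Here $E\leq\frac1{20}K^{\frac2{k+1}}$. Corollary \ref{upper-cor} with $\Lambda=K^{\frac1{k+1}}$ gives the upper bound
\begin{equation}\label{sub-upper-eq}
\int_0^1|S(\alpha)|^s\d\alpha\ll\Lambda^s+K^{\frac1k}\Lambda^{s-1-\frac1k}\ll K^{\frac s{k+1}}.
\end{equation}

For the lower bound, suppose first that $s=1$. Put $y=(\eta K)^{\frac1{k+1}}$, where $\eta=\eta(k)\in(0,1)$ will be chosen below and $K$ is large in terms of $\eta$. Until that choice is made, implicit constants are independent of $\eta$. Let $\calR$ be the union of the $\calR_q$ over squarefree $q\in(y,2y]$, and let $\nu(\alpha)$ be the number of $r\in\calR$ with $\alpha\in r+\grM$ modulo $1$. Write $S=A+B$ as in Lemma \ref{decomp-lemma}. As $\nu$ takes non-negative integer values, we have
\[\nu|S|\leq|S|+\nu|A|+\sqrt{\nu(\nu-1)}\,|B|.\]
There are $\gg y$ values of $q$, so Lemma \ref{mass-lemma} and the Cauchy--Schwarz inequality give
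\begin{equation}\label{sub-lower-eq}
y\ll\int_0^1\nu|S|\leq\int_0^1|S|+\int_0^1\nu|A|+\bigg(\int_0^1\nu(\nu-1)\bigg)^{\frac12}\bigg(\int_0^1|B|^2\bigg)^{\frac12}.
\end{equation}

No element of $\calR$ has the form $b/d^k$ with $d\leq y$. Hence \eqref{A-pw-eq} and Lemma \ref{spacing-lemma}, with $u=q^k$ and $v=d^k$, show that
\[\int_0^1\nu|A|=\sum_{r\in\calR}\int_\grM|A(r+\beta)|\d\beta\ll\frac1K\sum_{q\leq2y}q^k\sum_{d\leq y}\int_0^\infty\phi_d(t)\d t\ll\frac{y^{k+2}}K=\eta y.\]
Lemma \ref{spacing-lemma}, applied to the indicator function of $[0,1/K]$, also shows that
\[\int_0^1\nu(\nu-1)\leq\frac1K\#\Big\{(r,r')\in\calR^2:\ 0<\|r-r'\|\leq\frac1K\Big\}\leq\frac2{K^2}\sum_{q,q'\leq2y}(qq')^k\ll\eta^2.\]
Finally $E\leq K^{\frac2{k+1}}\leq Ky^{1-k}=y^2/\eta$, so $\int_0^1|B|^2\ll y^2/\eta$ by \eqref{AB-eq}. Thus \eqref{sub-lower-eq} becomes
\[y\ll\int_0^1|S|+\eta y+\eta^{\frac12}y.\]
Fixing $\eta$ sufficiently small, we obtain $\int_0^1|S|\gg K^{\frac1{k+1}}$.

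The other values of $s$ follow from H\"older's inequality, as in \cite{Keil}. For $s>1$ we have $\int_0^1|S|^s\geq(\int_0^1|S|)^s$. For $s<1$ we put $t=1+\frac1{2k}$ and note that
\[K^{\frac1{k+1}}\ll\int_0^1|S|\leq\bigg(\int_0^1|S|^s\bigg)^{\frac{t-1}{t-s}}\bigg(\int_0^1|S|^t\bigg)^{\frac{1-s}{t-s}}.\]
Bounding the $t$th moment by \eqref{sub-upper-eq} gives $\int_0^1|S|^s\gg K^{\frac s{k+1}}$.
\end{proof}

\section{The Critical and Higher Moments}

\begin{proof}[Proof of Theorem \ref{E-thm} for $s\geq1+\frac1k$]
For $s\geq2$ the upper bound follows from the trivial estimates $|S|\leq2K$ and $\int_0^1|S|^2\leq2K$. For $1+\frac1k\leq s<2$ we may take $\Lambda=K^{1-\frac1s}$ in Corollary \ref{upper-cor}, and so
\[\int_0^1|S(\alpha)|^s\d\alpha\ll K^{s-1}+K^{\frac1k}\int_1^{2K}\lambda^{s-2-\frac1k}\d\lambda.\]
This is $O(K^{\frac1k}\log K)$ if $s=1+\frac1k$, and $O(K^{s-1})$ otherwise.

For the lower bound, let $q$ run over the squarefree integers up to $Q=K^{\frac1{2k}}$. The points of $\bigcup_q\calR_q$ are at least $Q^{-2k}=1/K$ apart, so the arcs $r+\grM$ around them are disjoint. The set $\calR_q+\grM$ has measure at most $q^k/K$, and by Lemma \ref{mass-lemma} the integral of $|S|$ over it is at least $\frac1{12}$. H\"older's inequality on each of these sets gives
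\[\int_0^1|S(\alpha)|^s\d\alpha\gg K^{s-1}\sum_{q\leq Q}\frac{\mu^2(q)}{q^{k(s-1)}}.\]
The sum is always at least $1$, and for $s=1+\frac1k$ it is $\gg\log K$.
\end{proof}

\section{The Counting Estimate}

\begin{proof}[Proof of Lemma \ref{count-lemma}]
Put $Z=\max\{(2K)^{\frac1k},N^{\frac1{k+2}}\}$. At most $Z$ elements of $\calL$ lie in $[1,Z]$, and none exceeds $N$. It therefore suffices to show that $\calL\cap(X,2X]$ has $O(Z\log N)$ elements for each $X\geq Z$.

Put $\delta=KX^{-k}\leq\frac12$. For each $\ell\in\calL\cap(X,2X]$ there is a unique positive integer $m(\ell)\leq N$ with $\ell^km(\ell)\in I$, and it satisfies
\begin{equation}\label{near-eq}
0\leq N\ell^{-k}-m(\ell)<\delta.
\end{equation}
We count the pairs $\ell<\ell'$ of consecutive elements of $\calL\cap(X,2X]$ according to the values of
\[a=\ell'-\ell\qquad\text{and}\qquad b=m(\ell)-m(\ell').\]
The gaps $a$ sum to at most $X$, so at most $Z$ pairs have $a>X/Z$.

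Next consider the pairs with $b=0$. If $\ell_1<\ell_2$ and $m(\ell_1)=m(\ell_2)=m$, then
\[m(\ell_2-\ell_1)X^{k-1}\leq m(\ell_2^k-\ell_1^k)<K.\]
So the $\ell$ with $m(\ell)=m$ lie in an interval of length $KX^{1-k}/m\leq Z/m$, and they form at most $Z/m$ consecutive pairs. Summing over $m\leq N$ gives $O(Z\log N)$ pairs.

It remains to count the pairs with $a\leq X/Z$ and $b\neq0$. Fix $a$, and put $g(x)=Nx^{-k}-N(x+a)^{-k}$. By the mean value theorem,
\[0<g(x)\ll aNX^{-k-1}\qquad\text{and}\qquad-g'(x)\gg aNX^{-k-2}\qquad(X\leq x\leq2X).\]
By \eqref{near-eq} we have $|g(\ell)-b|<\delta\leq\frac12$. This forces $1\leq b\leq2g(\ell)$, which leaves $O(aNX^{-k-1})$ values of $b$. For each of them, the same inequality confines $\ell$ to an interval of length $O(\delta X^{k+2}/(aN))$. As $X\geq Z$ and $k\geq2$, the number of remaining pairs is
\[\ll\sum_{a\leq X/Z}\frac{aN}{X^{k+1}}\Big(1+\frac{\delta X^{k+2}}{aN}\Big)\leq\frac N{X^{k-1}Z^2}+\frac K{X^{k-2}Z}\leq\frac N{Z^{k+1}}+\frac K{Z^{k-1}}\leq2Z.\qedhere\]
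\end{proof}

\end{document}
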